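# Optimal Dissections Can Require Fractal Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any two polygons of equal area can be dissected into each other with straight cuts. Do straight cuts also achieve the fewest pieces? We prove that in general they do not, and that neither do curves of finite length. We construct two simple polygons that have a dissection into eight topological disks, and none with fewer pieces, such that in every eight-piece dissection some piece has a boundary of Hausdorff dimension 2. Fractal cuts can even save a constant fraction of the pieces: $8m$ instead of at least $9m$, for every $m$. We also give two convex polygons that have a three-piece dissection with one circular cut but no three-piece polygonal dissection. All lower bounds allow pieces to be rotated and flipped.

## 1 Introduction

A ***dissection*** cuts one shape into pieces that can be reassembled into another. By the Wallace–Bolyai–Gerwien theorem, two polygons of equal area always have a dissection into polygonal pieces [3]. The classical problem is to use as few pieces as possible. It has produced a long list of records [9, 14] but few proofs of optimality, and it is NP-hard in general [4].

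The problem depends on what counts as a piece. The tables of Sloane and Theobald [19] allow cuts along arbitrary simple curves, and Bosboom et al. [4] define pieces as Jordan regions. Lower bounds, however, often assume polygonal pieces. This holds for the bounds of Kranakis, Krizanc, and Urrutia [12] for regular polygons. It also holds for the theorem of Demaine, Kamata, and Uehara [5] that an equilateral triangle needs four unflipped pieces to form a square, and they ask whether curved pieces could do better. Recently, Kiss, Lángi, and Pejó [11] allowed curved cuts in proving that no regular polygon with at least five sides forms a rectangle with two pieces. Behind these results lies a general question: *which cuts are needed to dissect two polygons optimally?*

Past work suggests that simple cuts should be enough. Dubins, Hirsch, and Karush [6] showed that arbitrary Jordan curves do not help to turn a disk into a square. Fractal pieces do square the circle [13, 17], but there the pieces need not be topological disks, and one of the shapes is not a polygon. The closest earlier work is by Sloane and Theobald [19, Section 13], who collect examples where curved cuts appear to be essential. In one, a disk is turned inside a ring-shaped piece. As we recall, they credit examples to Schroeppel and Latto and, for three pieces and polygons without holes, to desJardins. We know of no earlier proof that curves reduce the optimum for simple polygons, and of no example suggesting a need for non-smooth cuts.

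In this paper, we show that optimal cuts can be forced to have the largest dimension possible in the plane.

**Theorem 1.** *For every integer $m\ge1$ there are simple polygons $P$ and $Q$ with the following properties.*

1. *They have a dissection into $8m$ closed topological disks, moved only by translations.*
2. *They have no dissection with fewer than $8m$ pieces.*
3. *In every dissection with fewer than $9m$ pieces, some piece has a boundary of Hausdorff dimension $2$.*

*If we ask in (3) only for dimension greater than $2-\varepsilon$, for a given $\varepsilon>0$, then all corners of $P$ and $Q$ can be made constructible by straightedge and compass.*

Polygonal, piecewise smooth, and rectifiable cuts therefore all need at least $9/8$ times the optimal number of pieces for these polygons.

The polygons of Theorem 1 are far from convex. Our second result shows that straight cuts already fail for convex polygons, at the threshold of three pieces studied in [5].

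**Theorem 2.** *There are two convex polygons that have a three-piece dissection using one circular arc and one line segment, without flipping, but no dissection into three or fewer polygonal pieces, even if these may be disconnected and flipped.*

Both pairs of polygons are built for the purpose. The theorems say nothing about the triangle and the square in particular.

### 1.1 Overview

The cut in Theorem 1 is a curve made of four arcs that can be reassembled, in reverse order, into the same curve. Such curves are known in dynamics. They are graphs of continuous solutions of the cohomological equation over an interval exchange [15, 16]. Related non-smooth invariant curves of piecewise isometries were studied by Ashwin, Goetz, Peres, and Rodrigues [1] and by Peres and Rodrigues [18]. We construct an explicit curve of dimension 2, and then polygons whose optimal dissections cannot avoid it.

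Section 2 gives definitions. Section 3 introduces our main tool, the ***exchange curve***. Section 4 outlines the main proof and treats the circular analogue, proving Theorem 2. Section 5 proves Theorem 1 and does not depend on Section 4.

## 2 Preliminaries

A ***piece*** is a nonempty compact connected subset of the plane that is the closure of its interior. This includes polygons and Jordan regions with holes. A ***$k$-piece dissection*** of $(P,Q)$ consists of pieces $X_1,\dots,X_k$ and isometries $g_1,\dots,g_k$, called ***motions***, such that

- the $X_i$ have disjoint interiors and union $P$, and
- the $g_iX_i$ have disjoint interiors and union $Q$.

Motions may reverse orientation. Because each piece is the closure of its interior, we have:

**Observation 3.** *An interior point of one piece belongs to no other piece.*

The ***height*** of a point is its $y$-coordinate. We write $\mathcal H^\kappa$ for Hausdorff measure and $\dim$ for Hausdorff dimension. We use three standard results.

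- **Mass distribution principle** [7, Chapter 4]. Suppose a set $E$ carries a probability measure that gives mass $O(\delta^\kappa)$ to all sets of small diameter $\delta$. Then $\mathcal H^\kappa(E)>0$.
- **Slicing inequality** [7, Chapter 7]. Let $E\subset\mathbb R^2$ be a Borel set, let $E_y$ be its slice at height $y$, and let $0\le\kappa\le1$. Then $\int\mathcal H^\kappa(E_y)\,dy\le\mathcal H^{1+\kappa}(E)$.
- **Keane's theorem** [10]. Let $T$ cut $[0,1)$ into half-open intervals and rearrange them by translations, according to an irreducible permutation (such as reversal). Suppose no iterate $T^n$ with $n\ge1$ maps a division point in $(0,1)$ to such a division point. Then every forward orbit of $T$ is dense.

## 3 Exchange Curve

We use four ***letters*** $a,b,c,d$. Given $\alpha,\beta>0$ with $3\alpha+\beta=1$, give $a,b,c$ length $\alpha$ and give $d$ length $\beta$. Divide $[0,1]$ into closed intervals of these lengths in two ways, from left to right:
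$$I_a,\ I_b,\ I_c,\ I_d\qquad\text{and}\qquad J_d,\ J_c,\ J_b,\ J_a .$$
Then $J_j=I_j+t_j$, where
$$(t_a,t_b,t_c,t_d)=(\beta+2\alpha,\ \beta,\ \beta-2\alpha,\ -3\alpha).$$

**Proposition 4.** *For any positive integers $N_1,N_2,\dots$ there are $\alpha,\beta$ as above, with $\alpha/\beta$ irrational, and a continuous function $f:[0,1]\to\mathbb R$ whose graph $G$ has the following properties.*

1. *For each letter $j$, a vector $u_j=(t_j,s_j)$ with $s_j\in\mathbb Q(\sqrt5)$ translates the part of $G$ over $I_j$ onto the part over $J_j$.*
2. *The function $f$ is constant on no interval.*
3. *We have $\dim G\ge1+\kappa_*$, where*
$$\kappa_*=\liminf_{n\to\infty}\frac{\log(N_1\cdots N_n)}{\log(300^{\,n+1}N_1\cdots N_{n+1})}.$$

*If the sequence $(N_n)$ is constant, then $\alpha$ and $\beta$ lie in a quadratic field.*

We call $G$ the ***exchange curve***. For $N_n=n$ we get $\dim G=2$. For $N_n=N$ we get $\kappa_*=\log N/\log(300N)$, which tends to $1$ as $N$ grows. Sections 3.1–3.3 prove the proposition.

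### 3.1 Substitutions

A ***substitution*** replaces each letter of a word by a word. We use two:
$$\begin{aligned}
\rho&:\quad a\mapsto c,&& b\mapsto a,&& c\mapsto b,&& d\mapsto cdc,\\
\sigma&:\quad a\mapsto cdcbcdc,&& b\mapsto dcbabcd,&& c\mapsto bcdcdcb,&& d\mapsto cdc.
\end{aligned}$$
They come from shears of the translation surface tiled by three squares, but everything we need can be checked directly.

Call a substitution $\chi$ ***admissible*** if there are words $W',W''$ such that
$$\chi(abcd)=W'\,abcd\,W''\quad\text{and}\quad\chi(dcba)=W'\,dcba\,W''.$$
Compositions of admissible substitutions are admissible. For $\rho$ take $W'=W''=c$. For $\sigma$ take $W'=cdcbcdcdcb$ and $W''=bcdcdcbcdc$. Define the admissible substitutions
$$\theta=\sigma\circ\rho\circ\sigma\circ\rho^2,\qquad \theta_N=\rho^{3N}\circ\theta .$$
The substitution $\rho^{3N}$ fixes $a,b,c$ and maps $d$ to $(abc)^N d\,(cba)^N$.

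A ***weight*** $v$ assigns a real number to each letter and extends additively to words. Write $\chi^*v=v\circ\chi$. Listing values on $a,b,c,d$, consider the two planes of weights
$$\lambda[\alpha,\beta]=(\alpha,\alpha,\alpha,\beta),\qquad \eta[p,q]=(p+3q,\ -2p-3q,\ p,\ 2q).$$
Counting letters shows that $\rho^*$ and $\sigma^*$ preserve both planes, and hence so does $\theta^*=(\rho^*)^2\sigma^*\rho^*\sigma^*$. They act on the parameters, written as columns, by these matrices:

| | $\rho^*$ | $\sigma^*$ | $\theta^*$ |
|---|---|---|---|
| on $(\alpha,\beta)$ | $\begin{pmatrix}1&0\\2&1\end{pmatrix}$ | $\begin{pmatrix}5&2\\2&1\end{pmatrix}$ | $\begin{pmatrix}49&20\\218&89\end{pmatrix}$ |
| on $(p,q)$ | $\begin{pmatrix}-2&-3\\1&1\end{pmatrix}$ | $\begin{pmatrix}-1&-2\\1&1\end{pmatrix}$ | $\begin{pmatrix}-2&1\\1&-1\end{pmatrix}$ |

Every weight in the second plane vanishes on $abc$, so $\theta_N^*=\theta^*$ on that plane. Put
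$$\eta=\eta[2,\,1-\sqrt5],\qquad \mu=(\sqrt5-3)/2,\qquad \eta_n=\mu^n\eta .$$
Then $|\mu|<1$ and $\theta^*\eta=\mu^{-1}\eta$. Thus $\theta_N^*\eta_n=\eta_{n-1}$ for every $N$.

On the first plane, $\theta_N^*$ acts by the following matrix of determinant 1:
$$M_N=\begin{pmatrix}49+120N&20\\218+534N&89\end{pmatrix}.$$
The closed cones $M_{N_1}\cdots M_{N_n}\mathbb R_{\ge0}^2$ are nested. By compactness they contain a common vector $(\alpha,\beta)$ with $3\alpha+\beta=1$. For a constant sequence, we take the positive eigenvector of $M_N$, whose entries lie in a quadratic field.

We obtain positive vectors $(\alpha_n,\beta_n)$, starting with $(\alpha_0,\beta_0)=(\alpha,\beta)$, such that the weights $\lambda_n=\lambda[\alpha_n,\beta_n]$ satisfy $\theta_{N_n}^*\lambda_n=\lambda_{n-1}$. Comparing the two rows of $M_N$ gives $\beta_n\le5\alpha_n$, and therefore
$$49\,\alpha_n\le\alpha_{n-1}\le300N_n\,\alpha_n. \tag{1}$$
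The group $\mathbb Z\alpha+\mathbb Z\beta$ contains the arbitrarily small positive numbers $\alpha_n$. Hence $\alpha/\beta$ is irrational, and in particular every $t_j$ is nonzero.

### 3.2 Construction of the Curve

For $n\le r$ let $\Theta_{n,r}=\theta_{N_r}\circ\cdots\circ\theta_{N_{n+1}}$. For a word $W$, let $\gamma_{n,r}(W)$ be the polygonal path that starts at the origin and takes the step $(\lambda_r(j),\eta_r(j))$ for each successive letter $j$ of $\Theta_{n,r}(W)$. It is the graph of a function, and it ends at $(\lambda_n(W),\eta_n(W))$.

Passing from $r-1$ to $r$ replaces each step by a path with the same endpoints. The heights of the vertices of that path, relative to its start, are the $\eta_r$-weights of the prefixes of a word $\theta_{N_r}(j)$. Since $\eta(abc)=0$, these are $O(|\mu|^r)$, with a constant independent of $N_r$. So the functions converge uniformly as $r\to\infty$.

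Let $\gamma_n(W)$ be the graph of the limit. It ends at $(\lambda_n(W),\eta_n(W))$, concatenation of words corresponds to concatenation of curves, and
$$\gamma_{n-1}(W)=\gamma_n(\theta_{N_n}(W)),\qquad \gamma_n(abcd)=\gamma_n(dcba). \tag{2}$$
The first identity holds by definition. For the second, admissibility shows that $\gamma_{n,r}(abcd)$ and $\gamma_{n,r}(dcba)$ agree outside four consecutive steps. There they differ vertically by $O(|\mu|^r)$.

Define $G=\gamma_0(abcd)$. Property 1 is the identity $\gamma_0(abcd)=\gamma_0(dcba)$, where each $s_j$ is an integer combination of values of $\eta$.

By (2), $G$ is divided into ***level-$n$ arcs***, one translate of $\gamma_n(j)$ for each letter $j$ of $\Theta_{0,n}(abcd)$. Their widths tend to zero. Each contains an arc of the next level with letter $d$, whose endpoints have different heights because $\eta(d)\ne0$. This proves Property 2.

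### 3.3 Dimension of the Curve

**Lemma 5.** *If a horizontal line meets a level-$(n-1)$ arc, then it meets at least $N_n$ level-$n$ arcs of width $\alpha_n$ inside that arc.*

*Proof.* Write $N=N_n$. Each image of a letter under $\sigma$ splits into words $W'dW''$, where $W'$ is a suffix of $abc$ and $W''$ is a prefix of $cba$:
$$\sigma(a)=cdcb\cdot cdc,\quad \sigma(b)=dcba\cdot bcd,\quad \sigma(c)=bcdc\cdot dcb,\quad \sigma(d)=cdc.$$
Hence $\theta_N(j)$ splits into words
$$W'(abc)^N\;d\;(cba)^NW''.$$
The line meets the arc of some letter in one of these words.

Suppose that letter is $d$. By (2) and $\eta_n(abc)=0$, moving a point of this arc left by $3\alpha_n$ gives a point on the arc of the factor $abcd$ ending at this letter. Repeating the move, we reach a point on the arc of $abc$.

So in all cases the line meets the arc of a letter in $W'(abc)^N$ or in $(cba)^NW''$. Each of these words has period 3, with weight zero per period. Thus the letter has at least $N$ occurrences whose arcs are horizontal translates of each other, and the line meets all of them. ∎

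Fix a height $y$ in the range of $f$. Select a level-0 arc that attains this height. Inside each selected level-$(n-1)$ arc, select $N_n$ arcs as in Lemma 5. Choosing uniformly among them at each level defines a random point of the slice $G_y$.

A horizontal set of diameter $\delta$, with $\alpha_{n+1}\le\delta<\alpha_n$, meets the horizontal projections of at most two selected level-$n$ arcs. It therefore has probability at most $2/(N_1\cdots N_n)$. For $0\le\kappa<\kappa_*$ and large $n$, inequality (1) gives
$$N_1\cdots N_n\ \ge\ (300^{\,n+1}N_1\cdots N_{n+1})^\kappa\ \ge\ (\alpha/\delta)^\kappa .$$
By the mass distribution principle, $\mathcal H^\kappa(G_y)>0$. This holds for a whole interval of heights, so the slicing inequality gives $\dim G\ge1+\kappa$. Property 3 follows, and Proposition 4 is proved.

### 3.4 Forcing the Curve

Call $x\in(0,1)$ ***regular*** if $x\notin\mathbb Z\alpha+\mathbb Z\beta$. The map $T(x)=x+t_j$ for $x\in I_j$ permutes the regular points.

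**Lemma 6.** *The forward and backward $T$-orbits of each regular point are dense in $[0,1]$.*

*Proof.* Extend $T$ to $[0,1)$ using half-open intervals. The division points are $\alpha,2\alpha,3\alpha$. Modulo $\alpha\mathbb Z$, a step from $[0,3\alpha)$ adds $\beta$, and any other step adds $0$. The orbits of $\alpha$ and $2\alpha$ add $\beta$ in their first step. The orbit of $3\alpha$ goes to $0$ and then adds $\beta$. Since $\alpha/\beta$ is irrational, none of these orbits returns to a division point, and Keane's theorem applies. On regular points, $x\mapsto1-x$ conjugates $T$ to $T^{-1}$, which gives the claim for backward orbits. ∎

Fix a rational $H>\max|f|$, and define the ***block*** $R=[0,1]\times[-H,H]$. Cut it into eight topological disks:
$$U_j=\{(x,y):x\in I_j,\ f(x)\le y\le H\},\qquad L_j=\{(x,y):x\in J_j,\ -H\le y\le f(x)\}.$$
By Property 1, these pair up into four rectangles
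$$C_j=U_j\cup(L_j-u_j)=I_j\times[-H-s_j,\,H].$$

Write $G^\tau=G+(0,\tau)$. This curve lies in $R$ exactly when $\tau_-\le\tau\le\tau_+$, where $\tau_-=-H-\min f$ and $\tau_+=H-\max f$. The next lemma says that the exchange curve cannot be avoided if the rectangles are assembled with the same translations.

**Lemma 7.** *Let $P$ be a polygon that coincides with $R$ in a neighborhood of $G^{\tau_-}\cup G^{\tau_+}$. Let $A_j,B_j\subset P$, for $j\in\{a,b,c,d\}$, be eight pieces with disjoint interiors such that*
$$C_j\subset A_j\cup(B_j-u_j)\quad\text{for every }j.$$
*Then the union of the boundaries of the $A_j$ contains a translate of $G$.*

*Proof.* Let $A=\bigcup A_j$ and $B=\bigcup B_j$. Call a point regular if its abscissa is regular. For a regular point $p$ over $I_j$, put $F(p)=p+u_j$. This map permutes the regular points of each $G^\tau$. By Lemma 6 and the continuity of $f$, its forward and backward orbits are dense in $G^\tau$.

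We claim that, for a regular point $p\in G^\tau\cap\operatorname{int}R$:

- **(F)** If $\tau>\tau_-$ and $p\notin A$, then $F(p)$ lies in the interior of some $B_j$, and so in $\operatorname{int}P\setminus A$.
- **(B)** If $\tau<\tau_+$ and $p\notin B$, then $F^{-1}(p)$ lies in the interior of some $A_j$, and so in $\operatorname{int}P\setminus B$.

For (F), let $p$ lie over $I_j$. Its height is less than $H$. The height of $F(p)$ exceeds $-H$, because $\tau>\tau_-$. Thus $p\in\operatorname{int}C_j$. A neighborhood of $p$ misses $A_j$, so it lies in $B_j-u_j$. Hence $F(p)\in\operatorname{int}B_j$, and Observation 3 gives $F(p)\notin A$.

For (B), let $p$ lie over $J_j$. In the same way, $p-u_j\in\operatorname{int}C_j$. A neighborhood of this point misses $B_j-u_j$, so it lies in $A_j$.

Now let $\tau_-<\tau<\tau_+$. All regular points of $G^\tau$ are interior to $R$. If $G^\tau\not\subset A$, then some regular point of $G^\tau$ is outside $A$. By (F), its forward orbit lies in $B$, so $G^\tau\subset B$. Thus each of these curves lies in $A$ or in $B$.

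Next we show that $G^{\tau_+}\subset A$. Suppose not. Since $f$ is constant on no interval, $G^{\tau_+}$ has a regular point in $\operatorname{int}R\setminus A$. So does $G^\tau$ for $\tau$ slightly greater than $\tau_+$, and $P$ still coincides with $R$ near this curve. By (F), the whole forward orbit of that point stays in $\operatorname{int}R$. Hence $G^\tau\subset R$, contradicting $\tau>\tau_+$. The same argument with (B) gives $G^{\tau_-}\subset B$.

The sets $\{\tau:G^\tau\subset A\}$ and $\{\tau:G^\tau\subset B\}$ are closed. Both meet $[\tau_-,\tau_+]$, and together they cover it, so they intersect. Thus some $G^\tau$ lies in $A\cap B$. By Observation 3, it lies on the boundaries of the $A_j$. ∎

## 4 Proof Overview and Example

The proof of Theorem 1 has two parts. First we force the motions of the pieces, by attaching long thin arms to $U_j$ and $L_j$ that fit in only one way. Then Lemma 7 shows that these motions force the cut.

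Theorem 2 follows the same plan with a simpler curve: a circular arc, whose two parts can be exchanged by rotations. A convex polygon has no room for arms, so we force the motions with generic corners instead. The notation in this section is local to it.

### 4.1 The Convex Polygons

Identify the plane with $\mathbb C$. Let $\varphi_1=1/3$, $\varphi_2=\sqrt2/3$, and $\varphi=\varphi_1+\varphi_2<\pi/2$. By the Lindemann–Weierstrass theorem, $e^{i\varphi_1}$ and $e^{i\varphi_2}$ are algebraically independent over $\mathbb Q$.

The polygon $P$ is bounded by the segments $[1,3]$ and $[e^{i\varphi},3e^{i\varphi}]$ and by three polygonal chains. Each chain has ten ***free corners*** besides its endpoints.

- Chain 0 runs from $e^{i\varphi}$ to $1$. It is strictly convex, and its free corners are inside the triangle with corners $0,1,e^{i\varphi}$.
- Chain 1 runs from $3$ to $3e^{i\varphi_1}$, inscribed in the shorter arc of the circle $|z|=3$.
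- Chain 2 runs from $3e^{i\varphi_1}$ to $3e^{i\varphi}$, inscribed in the same way.

Let $h_0,h_1,h_2$ be the rotations about $0$ by the angles $0$, $\varphi_2$, and $-\varphi_1$. The polygon $Q$ is bounded by the same two segments and the images of chain $j$ under $h_j$. Both polygons are strictly convex, and chains 1 and 2 lie in $|z|>2$.

Keeping these properties, perturb the free corners so that their 60 real coordinates are algebraically independent over the countable field
$$K_0=\mathbb Q(\cos\varphi_1,\sin\varphi_1,\cos\varphi_2,\sin\varphi_2).$$

Cut $P$ along the circle $|z|=2$, and cut the outer part along the ray of argument $\varphi_1$. The motions $h_0,h_1,h_2$ assemble these three pieces into $Q$.

It remains to exclude polygonal pieces. A ***polygonal set*** is a finite, possibly empty, union of closed triangles. Suppose that polygonal sets $X_0,X_1,X_2$ and motions $g_0,g_1,g_2$ dissect $P$ into $Q$. Let $\Gamma$ be the group generated by $g_0^{-1}g_1$ and $g_0^{-1}g_2$.

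### 4.2 Forcing the Motions

The first lemma uses a local version of Hadwiger's invariants [3].

**Lemma 8.** *The group $\Gamma$ contains $g_0,g_1,g_2,h_1,h_2$.*

*Proof.* Let $\Delta$ be the group generated by all the $g_j$ and $h_j$. Its elements have coefficients in a field $K$ of transcendence degree at most 9 over $K_0$. So the free coordinates have transcendence degree at least 51 over $K$.

Call a free corner ***bad*** if a nonidentity element of $\Delta$ maps it to a corner of $P$, and ***good*** otherwise. Group the bad corners by their $\Delta$-orbits, and consider how much each group contributes to the transcendence degree over $K$.

- If the orbit contains a corner that is not free, the group contributes 0.
- If the group has at least two members, it contributes at most 2.
- Otherwise, its single member is fixed by a nonidentity isometry over $K$, and contributes at most 1.

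Thus the transcendence degree is at most 60 minus the number of bad corners. At most nine corners are bad, so each chain $j$ has a good corner $v$.

Let $e$ be the unit vector from $v$ along a side of $P$, and let $\nu$ be the inner unit normal of that side. For a polygonal set $X$ and signs $\epsilon,\epsilon'$, let $X_{\epsilon\epsilon'}$ be 1 if $v+\epsilon te+\epsilon't^2\nu\in X$ for all small $t>0$, and 0 otherwise. Define
$$\omega(X)=X_{++}-X_{+-}-X_{-+}+X_{--}.$$
The four test curves avoid any given line for small $t$, so $\omega$ is additive over unions with disjoint interiors. It vanishes if, near $v$, the set $X$ is empty, the whole plane, or a half-plane. Also $\omega(P)=1$.

Put $\Omega(X)=\sum_{\gamma\in\Gamma}\omega(\gamma X)$. This sum has finitely many nonzero terms, because only the identity of $\Gamma$ fixes $v$. The function $\Omega$ is additive and $\Gamma$-invariant, and $\Omega(P)=1$ because $v$ is good. The dissection therefore gives $\Omega(g_0^{-1}Q)=1$.

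Hence $v$ is a corner of $\gamma g_0^{-1}Q$ for some $\gamma\in\Gamma$. That is, $v=\gamma g_0^{-1}h_lv'$ for a corner $v'$ of some chain $l$. Since $v$ is good, $\gamma g_0^{-1}h_l$ is the identity, $v'=v$, and $l=j$. So $h_j\in g_0\Gamma$ for every $j$. The case $j=0$ gives $g_0\in\Gamma$, and the lemma follows. ∎

**Lemma 9.** *Every element of $\Gamma$ is a rotation about $0$.*

*Proof.* If one of the two generators reversed orientation, then the rotations among the linear parts of elements of $\Gamma$ would form a cyclic group. This is impossible, because $h_1,h_2\in\Gamma$. So the generators have the form $z\mapsto\zeta_lz+c_l$ for $l=1,2$.

Write $h_1,h_2$ as words in the generators, and let $n_{jl}$ be the exponent sum of generator $l$ in $h_j$. Then
$$e^{i\varphi_2}=\zeta_1^{n_{11}}\zeta_2^{n_{12}},\qquad e^{-i\varphi_1}=\zeta_1^{n_{21}}\zeta_2^{n_{22}}.$$
It follows that $\zeta_1,\zeta_2$ are algebraically independent and that $\det(n_{jl})\ne0$.

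Induction on word length, as in Fox's free differential calculus [8], gives
$$0=h_j(0)=p_{j1}(\zeta_1,\zeta_2)\,c_1+p_{j2}(\zeta_1,\zeta_2)\,c_2,$$
where the $p_{jl}$ are integer Laurent polynomials with $p_{jl}(1,1)=n_{jl}$. The Laurent polynomial $\det(p_{jl})$ is nonzero at $(1,1)$, hence also at $(\zeta_1,\zeta_2)$. Thus $c_1=c_2=0$. ∎

### 4.3 Forcing the Cut

The last step uses a form of the Sah–Arnoux–Fathi invariant of interval exchanges [2].

*Proof of Theorem 2.* By Lemmas 8 and 9, each $g_j$ is a rotation about $0$ by an angle $\vartheta_j\in(-\pi,\pi]$. Both polygons lie in the sector $0\le\arg z\le\varphi$, so $g_j$ adds exactly $\vartheta_j$ to the argument of each point of $X_j$.

For a polygonal set $X$ in this sector and $r>0$, let
$$X(r)=\{t\in[0,\varphi]:re^{it}\in X\}.$$
A circle meets the boundary of $X$ in finitely many points. So $X(r)$ is a finite union of intervals, and its length $|X(r)|$ is continuous in $r$.

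Let $V$ be the $\mathbb Q$-span of $\varphi_1,\varphi_2,\vartheta_0,\vartheta_1,\vartheta_2$, and write $\bar t$ for the class of $t$ in $\mathbb R/V$. Choose a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb Q$ with $\psi(\varphi_1)=1$ and $\psi(\varphi_2)=0$. Define
$$S([t,t'])=\psi(t')\,\overline{t'}-\psi(t)\,\bar t,$$
and extend $S$ additively to finite unions of intervals. For $\vartheta\in V$ we have $S(E+\vartheta)=S(E)+\psi(\vartheta)\overline{|E|}$. The supposed dissection therefore gives
$$S(Q(r))-S(P(r))=\sum_j\psi(\vartheta_j)\,\overline{|X_j(r)|}.$$

Let $\ell(r)=\varphi_2$ for $r\le2$, and let $\ell(r)=|P(r)\cap[\varphi_1,\varphi]|$ for $r\ge2$. This function is continuous. We claim that
$$S(Q(r))-S(P(r))=-\overline{\ell(r)}.$$
For $r\le2$ both sides vanish. For $r\ge2$, the set $Q(r)$ arises from $P(r)$ by shifting the part in $[0,\varphi_1]$ by $\varphi_2$ and the part in $[\varphi_1,\varphi]$ by $-\varphi_1$, which gives the claim.

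Consequently the continuous function
$$r\longmapsto \ell(r)+\sum_j\psi(\vartheta_j)\,|X_j(r)|$$
takes its values in the countable set $V$, so it is constant. But it equals $\varphi_2$ for small $r$ and $0$ for large $r$. This contradiction proves the theorem. ∎

## 5 Main Proof

Fix $m\ge1$ and an exchange curve, with the notation of Section 3. Bosboom et al. [4] used long thin connections to control which parts of a polygon can share a piece. Our arms do this too, and they also determine the motions exactly.

### 5.1 The Polygons

Choose rational numbers $\xi_j\in\operatorname{int}I_j$ and $\xi'_j\in\operatorname{int}J_j$ at which $f$ attains neither its maximum nor its minimum. Choose them so that $\xi_a=\xi'_d$ and there is no other coincidence among the eight numbers. This is possible by Property 2, and because $I_a$ and $J_d$ both start at $0$.

Fix an integer $\ell>m\operatorname{diam}R$, and let $\Lambda=2H+180m\ell$. Take $m$ blocks
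$$R_i=R+(0,i\Lambda),\qquad i=1,\dots,m.$$
Attach eight vertical ***spines*** of length $90m\ell$ to each block. Four go up from its top side, at the abscissas $\xi_j$. Four go down from its bottom side, at the abscissas $\xi'_j$. Denote them by upper $(i,j)$ and lower $(i,j)$. The ***tip*** of a spine is its end away from the block. The spines are disjoint, except that upper $(i,a)$ and lower $(i+1,d)$ share their tip.

Divide each spine into $90m$ ***segments*** of length $\ell$. Move the division points horizontally by small rational amounts, keeping the ends fixed and creating no new intersections, so that:

> $(\ast)$ No two segments are parallel, and distinct unordered pairs of segments make distinct acute angles.

This can be done because the directions of any four segments can be varied independently. Thus each of the finitely many forbidden equalities holds only on a closed nowhere dense set of perturbations.

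Let $P_0$ be the union of the blocks and spines. For a small rational $w>0$, thicken each spine to an ***arm*** by adding the horizontal segment $[-w,w]\times\{0\}$. Let $P$ be the union of the blocks and arms. For small $w$, the following hold.

- Each arm is attached along part of the top side of its copy of $U_j$, or of the bottom side of its copy of $L_j$.
- The arms are disjoint, apart from the shared tips. Hence $P$ is a simple polygon.
- The polygon $P$ coincides with $R_i$ near the curves $G^{\tau_\pm}+(0,i\Lambda)$. This follows from the choice of $\xi_j$ and $\xi'_j$.

Cut each block into the copies of $U_j$ and $L_j$, each keeping its arm. This divides $P$ into $8m$ closed topological disks, the ***standard pieces***.

For each pair $(i,j)$, translate the lower standard piece by $-u_j$ and join it to the upper one. The result is a ***column***: a copy of the rectangle $C_j$ with one arm above and one below. Stack the $4m$ columns by translations, from bottom to top, in the order
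$$(1,a),(1,b),(1,c),(1,d),(2,a),\dots,(m,d),$$
matching the lower tip of each with the upper tip of the previous one. The result is a simple polygon $Q$, which meets every horizontal line in an interval or not at all. This proves part (1) of Theorem 1.

Each arm is carried from $P$ to $Q$ by a ***standard translation***, which does not depend on $w$. The $8m$ arms of $Q$ are ordered by height.

**Observation 10.** *Consecutive arms of $Q$ have different standard translations.*

*Proof.* Within a column, the translations differ by $u_j\ne0$. Two consecutive arms of different columns share a tip in $Q$, so equal translations would make them share a tip in $P$. This happens only for upper $(i,a)$ and lower $(i+1,d)$, which are not consecutive in $Q$. ∎

### 5.2 Locks

Divide each spine into $18m$ groups of five consecutive segments. The union of the middle three segments of a group is a ***lock***.

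**Lemma 11.** *If an isometry $h$ maps a lock into $P_0$, then $h$ is the identity.*

*Proof.* Let $e_1,e_2,e_3$ be the segments of the lock. Each is longer than the sum of the diameters of the blocks. So $h(e_l)$ overlaps some spine segment $e'_l$ in positive length, and $h$ maps the line of $e_l$ to the line of $e'_l$.

By $(\ast)$, we have $\{e'_1,e'_2\}=\{e_1,e_2\}$ and $\{e'_2,e'_3\}=\{e_2,e_3\}$. Hence $e'_l=e_l$ for all $l$. The three lines are pairwise nonparallel and not concurrent, so $h$ fixes the three corners of a triangle. ∎

Let $Z$ be a lock whose arm has standard translation $z$. The ***range*** of $Z$ is the closed interval of heights of $Z+z$. Different locks have disjoint ranges. At each height in the range, $Q$ is a horizontal segment of length $2w$ centered on $Z+z$.

A piece $X$ with motion $g$ ***spans*** $Z$ if $gX$ has a point at every height in the range. It ***fills*** $Z$ if $gX$ contains every point of $Q$ at these heights.

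**Lemma 12.** *If $w$ is small enough, then every dissection of $(P,Q)$ has the following properties.*

1. *No piece spans locks on two consecutive arms of $Q$.*
2. *A piece that fills a lock is moved by the standard translation of that lock's arm.*

*Proof.* Let $X$ span $Z$, and consider the isometry $h(p)=g^{-1}(p+z)$. Every point of $Z+z$ is within distance $w$ of $gX$, and $X\subset P$. So $h(Z)$ lies within distance $2w$ of $P_0$.

For $w\le1$, such isometries lie in a compact set, and there are finitely many locks. By Lemma 11, $h$ is therefore arbitrarily close to the identity when $w$ is small enough, uniformly over all dissections. Thus $g$ is arbitrarily close to translation by $z$. Observation 10 now gives (1).

If $X$ fills $Z$, then $h$ maps the thickened lock into $P$. Let $e$ be a segment of $Z$. In a neighborhood of the middle unit subsegment of $e$, of size independent of $w$, the polygon $P$ coincides with an infinite strip parallel to $e$. Let $w'<1$ be the width of this strip.

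The thickened lock contains a $1\times w'$ rectangle, centered at the midpoint of $e$, with its long sides on the boundary of the strip. Since $h$ is close to the identity, it maps this rectangle into the strip. Also $h$ preserves orientation and has a small rotation angle $\vartheta$. The image of the rectangle has width
$$|\sin\vartheta|+w'\cos\vartheta$$
across the strip, which exceeds $w'$ unless $\vartheta=0$. So $h$ is a translation, and it must be parallel to $e$. The lock has nonparallel segments, so $h$ is the identity. This proves (2). ∎

### 5.3 Counting the Pieces

*Proof of Theorem 1.* Fix $w$ as in Lemma 12, and consider any dissection of $(P,Q)$ with $k<9m$ pieces.

Pieces are compact and connected, so the heights of each piece in $Q$ form a closed interval. These intervals have fewer than $18m$ endpoints in total. Each arm has $18m$ locks with disjoint ranges. Hence on each arm we can ***choose*** a lock whose range contains no endpoint. Every piece that has a point in the range of a chosen lock spans that lock.

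Define the ***zone*** of a column as the part of $Q$ from the bottom of its lower chosen lock to the top of its upper chosen lock. It contains the column's rectangle. Lemma 12(1) has two consequences.

- *Each zone meets at least two pieces.* Some piece spans each of its two chosen locks, and no piece spans both.
- *No piece meets two zones.* Such a piece would span the upper chosen lock of the lower zone and the lower chosen lock of the next column.

There are $4m$ zones, so $k\ge8m$. This proves part (2).

Since $k<9m$, there is an index $i$ for which the four zones $(i,a),\dots,(i,d)$ together meet only eight pieces. Each of these zones then meets exactly two pieces. In zone $(i,j)$, call them $A_j$ and $B_j$, where $A_j$ spans the upper chosen lock and $B_j$ spans the lower one.

Neither piece has a point in the range of the other's lock, so each fills its own lock. By Lemma 12(2), $A_j$ is moved by the standard translation $z$ of the upper arm, and $B_j$ by that of the lower arm, which is $z-u_j$. These two pieces cover the column's rectangle $C_j+(0,i\Lambda)+z$. Therefore
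$$C_j+(0,i\Lambda)\subset A_j\cup(B_j-u_j)\qquad\text{for every }j.$$

Apply Lemma 7 after translating by $(0,-i\Lambda)$. The boundaries of the four pieces $A_j$ together contain a translate of $G$, so one of them has dimension at least $\dim G$. Taking $N_n=n$ in Proposition 4 proves part (3).

Finally, given $\varepsilon>0$, take a constant sequence $N_n=N$ with $\log N/\log(300N)>1-\varepsilon$. The corners of $P$ are rational. The corners of $Q$ have coordinates in $\mathbb Q(\alpha,\sqrt5)$, where $\alpha$ is quadratic. So all corners are constructible. ∎

## 6 Conclusion

The minimum number of pieces between two polygons depends on the allowed cuts. A lower bound for polygonal pieces does not automatically extend to curved pieces, even for convex polygons and three pieces. For simple polygons, requiring the cuts to have dimension below 2 can cost a constant fraction more pieces. We close with some open problems.

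- Is the ratio between the polygonal optimum and the unrestricted optimum bounded? Theorem 1 shows that any such bound is at least $9/8$, and Theorem 2 raises this to $4/3$.
- Can fractal cuts be necessary for two convex polygons, or when one polygon is a square?
- What is the smallest optimal number of pieces for which fractal cuts can be necessary? Our example has eight.
- Can curved cuts improve any of the classical records for regular polygons?
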